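\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\e{\varepsilon}
\def\P{{\mathcal P}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Homogenization of oblique boundary conditions:\\ a short proof and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Choi and Kim on periodic homogenization of nonlinear oblique boundary conditions in a strip with arbitrary normal. It uses only interior regularity theory, requires no convexity, and improves the rate of convergence. One assertion of their theorem is false. An explicit example for the Laplacian shows that rotation invariance of the homogenized operator does not make the homogenized boundary condition H\"older continuous in the normal. We prove all the other assertions, and show that continuity does hold at irrational normals.
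\end{abstract}

\section{Introduction}

Fix $n\ge2$, $\nu\in\mathcal S^{n-1}$ and $\tau\in\R^n$. Put $H_s=\{(x-\tau)\cdot\nu=s\}$, and let $\Pi$ be the strip between $H_{-1}$ and $H_0$. We study the bounded solution of
$$
\left\{\begin{array}{ll}
F(D^2u_\e,x/\e)=0&\hbox{in }\Pi,\\[2pt]
u_\e=h&\hbox{on }H_{-1},\\[2pt]
\partial_\nu u_\e=G(Du_\e,x/\e)&\hbox{on }H_0,
\end{array}\right.\leqno(P)_\e
$$
where $F$ and $G$ are $\Z^n$-periodic in their second argument and $h$ is bounded and uniformly continuous. The model cases are linear oblique derivative conditions and the capillarity condition. The direction $\nu$ is \emph{rational} if $\nu\in\R\Z^n$. We call $(\nu,\tau)$ \emph{admissible} if $\nu$ is irrational or $\tau\cdot\nu=0$. Let $\bar F$ be the homogenized operator of Evans \cite{E}, and let $D_T$ be the tangential gradient.

\begin{theorem}\label{main}
Assume (F1)--(F3) and (G1)--(G3) of Section 1.1, and let $(\nu,\tau)$ be admissible. There is a function $\mu(\nu,q)$, independent of $\tau$ and Lipschitz in $q\in\nu^\perp$, such that $u_\e$ converges uniformly to the unique bounded solution of
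$$
\bar F(D^2\bar u)=0\ \hbox{ in }\Pi,\qquad \bar u=h\ \hbox{ on }H_{-1},\qquad \partial_\nu\bar u=\mu(\nu,D_T\bar u)\ \hbox{ on }H_0.\leqno(\bar P)
$$
\end{theorem}

This is Theorem 1.1 of Choi and Kim \cite{CK}, with two differences. First, they take $F$ convex when $G$ is nonlinear, and we do not. Second, they also claim that $\mu$ is H\"older continuous over irrational $\nu$, with exponent $1/(5n)$, whenever $\bar F$ is rotation-invariant. Their Theorem 1.2(b) adds that $\mu$ extends continuously to the sphere. \emph{These continuity claims are false} (Theorem \ref{counter}), so the theorem cannot be proved as printed. We prove everything else in their Theorems 1.1 and 1.2, including the rate.

\medskip\noindent{\bf Literature}\medskip

Rational normals were treated by Barles, Da Lio, Lions and Souganidis \cite{BDLS}. For irrational normals and data $G=g(y)$, see Choi, Kim and Lee \cite{CKL}, Choi and Kim \cite{CK14}, and Guillen and Schwab \cite{GS}. Continuity in $\nu$ for such data is proved in \cite{CKL,CK14} under rotation invariance. Our example does not affect that case, and we make no claim about a H\"older exponent there. For Dirichlet data, Feldman \cite{F} proved continuity at irrational normals. Feldman and Kim \cite{FK} found discontinuities at rational normals, for operators that are nonlinear and not rotation-invariant.

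Several of our tools are borrowed. Almost periods of the boundary, and the continuation of a strip solution by an affine function, are used in \cite{CKL,CK}. Lemma \ref{doubling} combines a linear correction of the test function, as in Barles \cite{B}, with a separate doubling of the normal variable; compare \cite{FIM}. Ellipticity absorbs the dependence on $y$, in the spirit of Ishii and Lions \cite{IL}. See \cite{JG} for related continuous dependence estimates. The barrier in Lemma \ref{barrier} is of the kind used in \cite{LT,LZ}. Section 4.2 combines difference quotients \cite[Section 5.3]{CC} with an iteration over scales, as is usual for Lipschitz estimates in homogenization \cite{AS}.

\medskip\noindent{\bf Cell problem}\medskip

In microscopic variables the strip has width $R=1/\e$. The normal slopes of the cell solution fill an interval $I_R$, and these intervals decrease as $R$ grows. It is therefore enough to show that they are short along \emph{one} sequence of widths.

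The solution has size $R$, so its oscillation on unit balls is $O(R^{1-\alpha})$ by a H\"older estimate. Our main lemma shows that a lattice translation which moves the boundary by $\delta$ changes the slope by $O(\delta R^{1-\alpha})$. Continued fractions give infinitely many $Q$ for which the translations with $\delta=O(1/Q)$ are $O(Q)$-dense along the boundary. The choice $R=Q^{1+\alpha}$ then gives $|I_R|=O(Q^{-\alpha^2})$. A uniform Lipschitz bound is needed only for the rate, and we prove it separately.

\subsection{Assumptions and main results}

The hypotheses are those of \cite{CK}. Here $M,N$ are symmetric matrices and $0<\lambda<\Lambda$.
\begin{itemize}
\item[(F1)] $\lambda\Tr N\le F(M,y)-F(M+N,y)\le\Lambda\Tr N$ for $N\ge0$.
\item[(F2)] $F(sM,y)=sF(M,y)$ for $s>0$.
\item[(F3)] $|F(M,y)-F(N,\bar y)|\le C\big(|y-\bar y|(1+|M|+|N|)+|M-N|\big)$.
\item[(G1)] $|G(p,y)|\le\mu_0(1+|p|)$.
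\item[(G2)] $|G_p|\le m$ and $|G_y|\le m(1+|p|)$.
\item[(G3)] $|G_p\cdot\nu|\le c<1$.
\end{itemize}
A constant is \emph{universal} if it depends only on $n$ and the constants above. From now on $C$ denotes such a constant.

For $q\in\nu^\perp$, let $w_\e$ be the solution of $(P)_\e$ with $h=q\cdot x$ for which $w_\e-q\cdot x$ is bounded. For $\rho\ge\sqrt n$ set
$$
\delta_\nu(\rho)=\sup_{\xi\in\nu^\perp}\min\{|k\cdot\nu|:k\in\Z^n,\ |k-\xi|\le\rho\},\qquad
E(\e,\nu)=\inf_{\rho\ge\sqrt n}\{\e\rho+\delta_\nu(\rho)\}.
$$

\begin{theorem}\label{cell}
Let $(\nu,\tau)$ be admissible.
\begin{itemize}
\item[(a)] There is $\mu=\mu(\nu,q)$, independent of $\tau$ and Lipschitz in $q$, such that $w_\e$ converges to $\ell(x)=q\cdot x+\mu\,((x-\tau)\cdot\nu+1)$, uniformly in $x$ and $\tau$.
\item[(b)] $|w_\e-\ell|\le C(1+|q|)E(\e,\nu)$ in $\Pi$.
\item[(c)] $\mu$ is continuous at every $(\nu,q)$ with $\nu$ irrational.
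\end{itemize}
\end{theorem}

\begin{theorem}\label{counter}
Let $n=2$, $F(M)=-\Tr M$ and
$$
G(p,y)=\cos2\pi y_2-\tfrac12\,(p_1\sin2\pi y_2+p_2\cos2\pi y_2).
$$
The hypotheses hold for every $\nu$, and $\bar F=F$ is linear and rotation-invariant. However,
$$
\mu(\nu,0)=0\ \hbox{ if }\nu_1<0,\qquad \mu(\nu,0)=-\tfrac23\nu_2\ \hbox{ if }\nu_1>0.
$$
Hence $\mu(\cdot,0)$, restricted to irrational directions, has no limit at $\nu=(0,1)$.
\end{theorem}

\noindent{\bf A discussion on the rate of convergence}\medskip

The function $E$ increases with $\e$, and it tends to $0$ with $\e$ by Lemma \ref{lattice}. The rate stated in \cite{CK} is
$$
\inf_{0<s<1}\{\e^sT_\nu+\e^{1-s}\}\qquad\hbox{or}\qquad\inf_{0<s<1,\,N\ge1}\{\e^sN+D_\nu(N)+\e^{1-s}\},
$$
for rational and irrational $\nu$ respectively. Here $T_\nu$ is the least $T>0$ with $T\nu\in\Z^n$, and $D_\nu$ is a discrepancy recalled in the Appendix. Lemma \ref{lattice} gives $E\le C\e T_\nu$ and $E\le C\inf_N\{\e N+D_\nu(N)\}$. So (b) contains both rates, and for rational $\nu$ it improves $\e^{1/2}$ to $\e$.

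\medskip\noindent{\bf Proof of Theorem \ref{main}}\medskip

We use Theorem \ref{cell}(a) and the perturbed test function method \cite{E}. By Corollary \ref{wellposed}, $(P)_\e$ and $(\bar P)$ have unique bounded solutions.

Take any sequences $\e\to0$ and $\tau_\e\in H_0$. Translate $u_\e$, $w_\e$, $\bar u$ and $h$ so that $\tau_\e$ becomes the origin, and write $t=x\cdot\nu$. Along a subsequence the translates of $h$ converge locally uniformly to some $h_\infty$. Let $u^*$ and $u_*$ be the upper and lower half-relaxed limits of the translates of $u_\e$. They are bounded, and equal $h_\infty$ on $\{t=-1\}$, by \eqref{bottom}. In the interior they are a subsolution and a supersolution of $\bar F=0$, by (R3) below.

Suppose that $u^*-\phi$ has a strict local maximum at $x_0\in\{t=0\}$. Put $q=D_T\phi(x_0)$ and $\mu=\mu(\nu,q)$, and suppose that $\partial_\nu\phi(x_0)>\mu+\eta$ with $\eta>0$. Let
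$$
\varphi=\phi-q\cdot x-(\mu+\eta)t-At^2 .
$$
With $\P$ the Pucci operator of Section 2 and $A$ large, we have
\begin{equation}\label{strict}
\P(D^2\varphi)<0\quad\hbox{and}\quad\partial_\nu\varphi>m|D_T\varphi|\qquad\hbox{near }x_0.
\end{equation}
Since $\eta t+At^2\le0$ for small $t\le0$, the function $u^*-(q\cdot x+\mu t)-\varphi$ still has a strict local maximum at $x_0$. By Theorem \ref{cell}(a), along a subsequence $u_\e-w_\e-\varphi$ has local maxima tending to $x_0$. This and \eqref{strict} contradict Corollary \ref{difference}.

So $u^*$ is a subsolution of $(\bar P)$ with data $h_\infty$, and likewise $u_*$ is a supersolution. The half-relaxed limits of the translates of $\bar u$ have the same properties. By comparison all four limits coincide. Thus $u_\e-\bar u\to0$ uniformly on the segment from $\tau_\e-\nu$ to $\tau_\e$, along the subsequence. Since the sequences were arbitrary, the convergence is uniform in $\Pi$. \qed

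\section{Preliminaries}

We write $x=(x',t)$ with $x'\in\nu^\perp$ and $t=x\cdot\nu$. For other vectors we write $k=(k',k_\nu)$.

By (G3), for $p\in\nu^\perp$ the function $b\mapsto b-G(p+b\nu,y)$ increases with slope at least $1-c$. Replacing $G$ by the zero of this function changes neither subsolutions nor supersolutions. So we may assume that $G$ depends only on the tangential gradient. After enlarging $m$,
\begin{equation}\label{G}
|G(0,y)|\le m,\qquad|G(p,y)-G(\bar p,\bar y)|\le m|p-\bar p|+m(1+|\bar p|)|y-\bar y| .
\end{equation}
By (F2) and (F3), $|F(M,y)-F(M,\bar y)|\le C|M||y-\bar y|$. Put $\P(N)=\Lambda\Tr N_+-\lambda\Tr N_-$. This operator is monotone and subadditive, and $F(M,y)-F(M+N,y)\le\P(N)$.

For $z\in\R^n$ and $\sigma\ge0$ we consider, locally in $\{t\le0\}$, the problems
$$
F(D^2u,x+z)=0\ \hbox{ for }t<0,\qquad\partial_\nu u=G(D_Tu,x+z)\ \hbox{ for }t=0,\leqno(E_z)
$$
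$$
\P(D^2w)\ge0\ \hbox{ for }t<0,\qquad\partial_\nu w\le m|D_Tw|+\sigma\ \hbox{ for }t=0.\leqno(X_\sigma)
$$
Both are meant in the viscosity sense of \cite[Section 7]{CIL}: at a boundary point, a test function must satisfy the interior inequality or the boundary inequality. Subsolutions, and functions satisfying $(X_\sigma)$, are upper semicontinuous. Supersolutions are lower semicontinuous. If $u$ solves $(E_z)$, then $\pm u$ satisfy $(X_m)$.

Besides Perron's method, half-relaxed limits and the theorem on sums \cite{CIL}, we use three interior results.
\begin{itemize}
\item[(R1)] \cite[Chapter 4]{CC} Let $w$ be continuous with $\P(\pm D^2w)\ge0$ in $B_r$. Then $\osc_{B_s}w\le C(s/r)^\alpha\osc_{B_r}w$ for $s\le r$, with $\alpha\in(0,1)$ universal. If $w\ge0$, then $\sup_{B_{r/2}}w\le C\inf_{B_{r/2}}w$.
\item[(R2)] \cite[Corollary 5.7, Theorem 8.3]{CC} If $F(D^2u,x+z)=0$ in $B_r(x_0)$ and $r\le1$, then $u$ is $C^1$ and $|Du(x_0)|\le Cr^{-1}\osc_{B_r(x_0)}u$.
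\item[(R3)] \cite{E} $\bar F$ satisfies (F1)--(F3). The upper and lower half-relaxed limits of locally uniformly bounded solutions of $F(D^2u_\e,x/\e+z_\e)=0$ are a subsolution and a supersolution of $\bar F=0$. (By periodicity, $z_\e$ amounts to a translation of size $O(\e)$.)
\end{itemize}

The next lemma is our only use of the theorem on sums.

\begin{lemma}\label{doubling}
There is a universal $d_0>0$ with the following property. Let $u$ be a subsolution of $(E_z)$, let $v$ be a supersolution of $(E_{\bar z})$, and let $\Phi$ be $C^2$. Suppose that
$$
u(x,t)-v(y,t)-\Phi(x,y,t)\qquad(x,y\in\nu^\perp,\ t\le0)
$$
has a local maximum at a point where $d:=|x-y|+|z-\bar z|<d_0$. Then one of the following holds at that point.
\begin{itemize}
\item[(i)] $t=0$ and $\Phi_t\le G(D_x\Phi,x+z)-G(-D_y\Phi,y+\bar z)$.
\item[(ii)] There is a linear map $B:\R^n\to\nu^\perp$ with $|B|\le Cd$ such that $\P(N)\ge0$. Here $N\zeta\cdot\zeta$ is the second derivative of $\Phi$ in the direction $(\zeta'+B\zeta,\zeta',\zeta_\nu)$.
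\end{itemize}
\end{lemma}

\begin{proof}
1. We begin with a fact about matrices. If $F(X,Z)\le0$ and $|Z-\bar Z|\le d_0$, then there is $B:\R^n\to\nu^\perp$ such that $S=I+B$ satisfies
\begin{equation}\label{matrix}
F(S^TXS,\bar Z)\le0,\qquad|B|\le C|Z-\bar Z|.
\end{equation}
If $F(X,\bar Z)\le0$, take $B=0$. Otherwise $X\ne0$, and $F(X,\cdot)$ vanishes somewhere between $Z$ and $\bar Z$. Let $P$ be the orthogonal projection onto $\nu^\perp$, and use the Frobenius norm. Ellipticity at that zero bounds $|X\nu\cdot\nu|$ by $C|PX|$, so $|PX|^2\ge\gamma|X|^2$ with $\gamma>0$ universal. Take $B=bPX/|X|$ with $b>0$. Then
$$
S^TXS=X+2b\,XPX/|X|+B^TXB,
$$
where $XPX\ge0$ has trace $|PX|^2$. Hence
$$
F(S^TXS,\bar Z)\le\big(C|Z-\bar Z|-2\lambda\gamma b+Cb^2\big)|X|.
$$
This is nonpositive if $b$ is a large universal multiple of $|Z-\bar Z|$ and $d_0$ is small.

2. Suppose that (i) fails. Adding a quartic to $\Phi$, we may assume that the maximum is strict. If it lies on $\{t=0\}$, fix a number $a$ such that, at that point,
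$$
G(D_x\Phi,x+z)-\Phi_t<a<G(-D_y\Phi,y+\bar z).
$$
Otherwise put $a=0$. As $j\to\infty$, the function
$$
u(x,t)-v(y,s)-\Phi(x,y,t)-a(t-s)-j(t-s)^2
$$
has local maxima $(x_j,t_j,y_j,s_j)$ converging to the given point. If $t_j=0$, the test function for $u$ has normal derivative at least $\Phi_t+a$. If $s_j=0$, the test function for $v$ has normal derivative at most $a$. So for large $j$ neither boundary inequality can hold.

Put $Z=(x_j,t_j)+z$ and $\bar Z=(y_j,s_j)+\bar z$. The theorem on sums \cite[Theorem 3.2]{CIL} gives $X,Y$ with $F(X,Z)\le0\le F(Y,\bar Z)$, such that ${\rm diag}(X,-Y)$ is at most the Hessian of the test function plus $j^{-1}I$. Take $S$ from \eqref{matrix} and evaluate this inequality on $(S\zeta,\zeta)$. The two vectors have the same normal component, so $j(t-s)^2$ contributes nothing. We get $S^TXS-Y\le N_j+Cj^{-1}I$, with $N_j$ defined as in (ii). Therefore
$$
0\le F(Y,\bar Z)-F(S^TXS,\bar Z)\le\P(N_j)+C/j.
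$$
Letting $j\to\infty$ along a subsequence gives (ii).
\end{proof}

\begin{corollary}\label{difference}
If $u$ is a subsolution and $v$ a supersolution of $(E_z)$, then $u-v$ satisfies $(X_0)$. By scaling, the same is true for $(P)_\e$.
\end{corollary}

\begin{proof}
Let $u-v-\phi$ have a strict local maximum, and take $\Phi=\phi(x,t)+j|x-y|^2$. As $j\to\infty$, the doubled function has local maxima converging to that point, with $j|x-y|^2\to0$. By \eqref{G}, alternative (i) gives $\partial_\nu\phi\le m|D_T\phi|+o(1)$. In alternative (ii), $N=D^2\phi+o(1)$, because $j|B|^2\to0$.
\end{proof}

\section{Localization lemmas}

Let $\psi(t)=2+t-t^2$. On $[-1,0]$ it increases from $0$ to $2$, with $\psi'(0)=1$, $\psi'\le3$ and $\psi''=-2$. We fix a universal $\theta\in(0,1/2)$, small enough for the proofs of Lemmas \ref{barrier} and \ref{shift}.

\begin{lemma}\label{barrier}
Let $w$ satisfy $(X_\sigma)$ in the box $\{|x'|\le r,\ -\theta r\le t\le0\}$, and let $K\ge0$. Suppose that $w\le0$ on the base $\{t=-\theta r\}$ and $w\le K$ on the side $\{|x'|=r\}$. Then $w\le K/2+\sigma r$ where $|x'|\le r/2$.
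\end{lemma}

\begin{proof}
We may assume $K>0$. Let
$$
\phi=K\big(|x'|^2/r^2+\tfrac18\psi(t/\theta r)\big)+\sigma(t+\theta r).
$$
For small $\theta$ we have $\P(D^2\phi)<0$, and $\partial_\nu\phi>m|D_T\phi|+\sigma$ on $\{t=0\}$. So $w-\phi$ attains its maximum on the base or the side, where it is nonpositive.
\end{proof}

\begin{corollary}\label{maximum}
Let $w$ be upper semicontinuous and bounded above on $\{a\le t\le b\}$, with $\P(D^2w)\ge0$ inside.
\begin{itemize}
\item[(a)] The function $t\mapsto\sup_{x'}w(x',t)$ is convex.
\item[(b)] If $b=0$ and $w$ satisfies $(X_0)$, then $\sup w=\sup_{t=a}w$.
\end{itemize}
\end{corollary}

\begin{proof}
In (b), subtract a constant so that $w\le0$ on $\{t=a\}$. Extended by zero, $w^+$ satisfies $(X_0)$ in $\{t\le0\}$. Lemma \ref{barrier}, with $r$ large and an arbitrary center, gives $\sup w^+\le\frac12\sup w^+$.

For (a), restrict to any substrip and translate it into $\{t<0\}$. Subtract an affine function of $t$ so that $w\le0$ on both faces, and argue in the same way.
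\end{proof}

\begin{corollary}\label{wellposed}
The comparison principle holds for bounded subsolutions and supersolutions of $(P)_\e$, and there is a unique bounded solution. With $\tau$ as origin, for every $\eta>0$ it satisfies
\begin{equation}\label{bottom}
|u_\e(x',t)-h(x',-1)|\le\eta+C_{\eta,h}(t+1),
\end{equation}
with $C_{\eta,h}$ independent of $\e$. The same holds for $(\bar P)$.
\end{corollary}

\begin{proof}
Comparison follows from Corollaries \ref{difference} and \ref{maximum}(b). Choose $\tilde h(x')$ within $\eta/2$ of $h$, with bounded first and second derivatives. For large $A$, the functions $\tilde h\pm(\eta/2+A\psi(t))$ are a supersolution and a subsolution for every $\e$. Perron's method now applies. The argument covers $(\bar P)$ because $\bar F$ and $\mu$ satisfy (F1)--(F3) and \eqref{G}.
\end{proof}

For $R\ge n$, let $u=u_R^z$ be the bounded solution of $(E_z)$ in $\{-R\le t\le0\}$ that vanishes on $\{t=-R\}$. By comparison,
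\begin{equation}\label{linear}
|u|\le m(t+R).
\end{equation}
For $r>0$ and $\xi\in\nu^\perp$, define
$$
\Omega(r)=r+\sup_{|x-y|\le r}|u(x)-u(y)|,\qquad L=\Omega(1),\qquad V(\xi)=\sup|u(\cdot+\xi)-u|,
$$
with suprema over the strip. Both $\Omega$ and $V$ are subadditive.

\begin{lemma}\label{holder}
After decreasing $\alpha$, we have $\Omega(r)\le C(r/s)^\alpha\Omega(s)$ for $0<r\le s$.
\end{lemma}

\begin{proof}
Let $o(r)=\Omega(r)-r$. By iteration it suffices to find universal $\beta,\gamma\in(0,1)$ with $o(\beta r)\le\gamma\,o(r)+Cr$. Let $|x-y|\le\beta r$, with $\beta$ small. If $x$ is within $r$ of $\{t=-R\}$, use \eqref{linear}. If not, and $x$ has depth at least $\theta r/8$, use (R1).

In the remaining case take $x'=0$. The set $U=\{|\xi|\le r/3,\ -\theta r/2\le t\le0\}$ has diameter at most $r$, so $K:=\osc_Uu\le o(r)$. One of the functions $\sup_Uu-u$ and $u-\inf_Uu$, call it $f$, is at least $K/2$ at $(0,-\theta r/4)$. By Harnack's inequality, $f\ge\kappa K$ on the base of the box of radius $r/4$, with $\kappa>0$ universal. Lemma \ref{barrier}, applied to $\kappa K-f$, gives $f\ge\kappa K/2-mr$ at $x$ and at $y$. Since $f\le K$, we obtain $|u(x)-u(y)|\le(1-\kappa/2)K+mr$.
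\end{proof}

By (R2), together with \eqref{linear} near the bottom,
\begin{equation}\label{gradient}
|Du|\le CL\qquad\hbox{in }\{-R<t\le-\theta/4\}.
\end{equation}
The next lemma is the main step. It is essential that the bound is linear in $|k_\nu|$.

\begin{lemma}\label{shift}
For every $k\in\Z^n$,
\begin{equation}\label{shift1}
V(k')\le CLR\,|k_\nu|.
\end{equation}
More precisely, there is a universal $\delta_0>0$ such that, if $|k_\nu|\le\delta_0$ and $1\le s\le R-|k_\nu|$, then
\begin{equation}\label{shift2}
V(k')\le\sup_{t=-s}|u(\cdot+k)-u|+CLs\,|k_\nu|.
\end{equation}
\end{lemma}

\begin{proof}
Put $\delta=|k_\nu|$ and $\delta_0=\frac14\min\{\theta,d_0\}$. By \eqref{linear}, the bound \eqref{shift1} is trivial if $\delta>\delta_0$, and otherwise it follows from \eqref{shift2} with $s=R-\delta$. By periodicity, $v=u(\cdot+k')$ solves $(E_{z-k_\nu\nu})$. If $\delta=0$, then $v=u$ by uniqueness. So let $0<\delta\le\delta_0$. We bound $v-u$ from above; the bound for $u-v$ is proved in the same way.

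1. Let $b=\sup_{t=-\theta}(v-u)$. We claim that
\begin{equation}\label{layer}
v-u\le b+CL\delta\qquad\hbox{for }-\theta\le t\le0 .
\end{equation}
For $x,y\in\nu^\perp$ and $\eta>0$, put $\rho=(|x-y|^2+\delta^2)^{1/2}$ and
$$
\Phi=K\big(1+\psi(t/\theta)\big)\rho+\eta\sqrt{1+|x|^2},\qquad W=v(x,t)-u(y,t)-b-\Phi .
$$
Take $K\ge1$ to be a large universal multiple of $L$. Then $W\le0$ for $t=-\theta$, by \eqref{gradient}. Also $W\le0$ for $|x-y|\ge d_0/2$, because $v(x,t)-u(y,t)\le b+L(3+|x-y|)$. So if $\sup W>0$, Lemma \ref{doubling} applies at a maximum point, with $d\le2\rho$. Alternative (i) gives
$$
K\rho/\theta\le8mK\rho+m\eta .
$$
In alternative (ii), the bounds $|D\rho|\le1$, $D^2\rho\le I/\rho$ and $|B|\le C\rho$ give
$$
N\le K\rho\big(-2\theta^{-2}\nu\otimes\nu+C\theta^{-1}I\big)+C\eta I,
$$
with $C$ independent of $\theta$. Hence $0\le K\rho(-2\lambda\theta^{-2}+C\theta^{-1})+C\eta$. Since $\rho\ge\delta$, both alternatives are impossible when $\theta$ is universally small and $\eta$ is small. Thus $W\le0$. Taking $x=y$ and letting $\eta\to0$ proves \eqref{layer}.

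2. The functions $u(\cdot+k)$ and $u$ solve the same interior equation. By Corollaries \ref{difference} and \ref{maximum}(a),
$$
f(t)=\sup_{x'}\big(u(\cdot+k)-u\big)(x',t)
$$
is convex on $[-R+\delta,-\theta/2]$. By \eqref{gradient}, it differs there from $\sup_{x'}(v-u)$ by at most $CL\delta$. So \eqref{layer} gives $f(-\theta/2)\le f(-\theta)+CL\delta$.

By convexity, all slopes of $f$ to the left of $-\theta$ are at most $CL\delta$. Therefore $f\le f(-s)+CLs\delta$ on $[-s,-\theta]$. On $[-R+\delta,-s]$, convexity and \eqref{linear} give $f\le\max\{f(-s),C\delta\}$. For $t\le-R+\delta$ we have $|v-u|\le C\delta$. Together with \eqref{layer}, these bounds prove \eqref{shift2}.
\end{proof}

\section{Homogenization in a strip}

The function $\e^{-1}(w_\e-q\cdot x)$, evaluated at $\tau+\e x$, is $u_R^z$ with $R=1/\e$, $z=\tau/\e$ and boundary function $G(q+\cdot,\cdot)$. Dividing it by $1+|q|$ leaves $F$ unchanged and restores \eqref{G} with the same $m$. So in the estimates we may take $q=0$.

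\subsection{Convergence}

Let $I_R=[\mu_R^-,\mu_R^+]$, where $R\mu_R^-$ and $R\mu_R^+$ are the infimum and supremum of $u_R^z$ on $\{t=0\}$. Corollary \ref{maximum}(a) gives
\begin{equation}\label{wedge}
\mu_R^-(t+R)\le u_R^z\le\mu_R^+(t+R).
\end{equation}

\begin{lemma}\label{nested}
If $S>R$, then $I_S\subset I_R$. The interval $I_R$ is the same for all $z$ such that $(\nu,z)$ is admissible.
\end{lemma}

\begin{proof}
Extend $u_R^z$ by $\mu_R^+(t+R)$ for $t<-R$. The extension $U$ is a supersolution of $(E_z)$. Indeed, by \eqref{wedge}, a test function touching $U$ from below on $\{t=-R\}$ also touches this affine function from below. By comparison, $u_S^z\le U+\mu_R^+(S-R)$. At $t=0$ this reads $\mu_S^+\le\mu_R^+$. Similarly $\mu_S^-\ge\mu_R^-$.

For $\xi\in\nu^\perp$ we have $u_R^{z+\xi}=u_R^z(\cdot+\xi)$, which settles the rational case. The function $z\mapsto u_R^z(0)$ is periodic. It is also continuous, by \eqref{linear}, half-relaxed limits and comparison. If $\nu$ is irrational, then $\nu^\perp+\Z^n$ is dense in $\R^n$, so $RI_R$ is the range of this function.
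\end{proof}

\noindent{\bf Proof of Theorem \ref{cell}(a).}
Given $\xi\in\nu^\perp$, choose $k\in\Z^n$ with $|k-\xi|\le\rho$ and $|k_\nu|\le\delta_\nu(\rho)$. Then $V(\xi)\le\Omega(\rho)+V(k')$, so \eqref{shift1} gives
\begin{equation}\label{width}
|I_R|\le\Omega(\rho)/R+CL\,\delta_\nu(\rho).
\end{equation}
Since $\Omega(R)\le CR$, Lemma \ref{holder} yields
$$
|I_R|\le C(\rho/R)^\alpha+CR^{1-\alpha}\delta_\nu(\rho)\qquad\hbox{for }\rho\le R .
$$
If $\nu$ is rational, then $\delta_\nu(\rho)=0$ for some $\rho$, and we let $R\to\infty$. If $\nu$ is irrational, Lemma \ref{lattice} gives $Q_j\to\infty$ with $\delta_\nu(CQ_j)\le C/Q_j$. Taking $\rho=CQ_j$ and $R=Q_j^{1+\alpha}$, we find $|I_R|\le CQ_j^{-\alpha^2}$.

In both cases the nested intervals $I_R$ shrink to a point $\mu$. By \eqref{wedge},
\begin{equation}\label{error}
|w_\e-\ell|\le|I_{1/\e}|\to0 .
\end{equation}
Finally, let $u$ and $\tilde u$ be the strip solutions for $G(q+\cdot,\cdot)$ and $G(\tilde q+\cdot,\cdot)$. Comparison gives $|u-\tilde u|\le m|q-\tilde q|(t+R)$. Hence $|\mu(\nu,q)-\mu(\nu,\tilde q)|\le m|q-\tilde q|$. Also $|\mu(\nu,0)|\le m$, by \eqref{linear}. \qed

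\medskip
This completes the proof of Theorem \ref{main}.

\subsection{The rate of convergence}

\begin{proposition}\label{lipschitz}
$L\le C$, uniformly in $R$, $z$ and $\nu$.
\end{proposition}

\begin{proof}
Let $\omega(r)=r+\sup_{|\xi|\le r}V(\xi)$ and $a(r)=\omega(r)/r$. The function $\omega$ is increasing and subadditive. Since $u$ is bounded, $L$ is finite and $a(r)\to1$ as $r\to\infty$.

\medskip\noindent{\bf Step 1. $\omega\le\Omega\le C\omega$ on $[1,\infty)$.}
For $s\le R$, let $K$ be the supremum of $|u(x',t)-u(x',-s)|$ over all $x'$ and $-s\le t\le0$. Apply Lemma \ref{barrier} to $\pm(u-u(x_0',-s))-\omega(s/\theta)$, in the box of radius $s/\theta$ centered at an arbitrary $x_0'$. This gives $K\le\omega(s/\theta)+K/2+ms/\theta$, so $K\le C\omega(s)$.

It follows that, for $k\in\Z^n$ with $|k|\le R$, we have $|u(\cdot+k)-u|\le C\omega(|k|)$ on the upper face of the strip where this difference is defined. The same bound holds on the lower face by \eqref{linear}, and then everywhere by Corollary \ref{maximum}(a). For $|k|>R$ it is immediate from \eqref{linear}.

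For any $x,y$ in the strip, some point of $x+\Z^n$ lies in the strip within distance $n$ of $y$. With Lemma \ref{holder} we obtain, for $r\ge1$,
$$
\Omega(r)\le C\omega(r)+\Omega(n)\le C\omega(r)+Cr^{-\alpha}\Omega(r).
$$
This proves the claim for $r\ge C$. Subadditivity extends it to $r\ge1$.

\medskip\noindent{\bf Step 2. A doubling inequality.}
Let $Q_j$ be as in the Appendix. For $r\ge Q_j$, put $\eta=\eta_j(r)=\min\{1/Q_j,\,r/Q_{j+1}\}$. We claim that
\begin{equation}\label{step}
a(r)\le(1+C\kappa)\,a(2r)+CL\eta^{1-\alpha/4},\qquad\kappa=(Q_j/r)^\alpha+\eta^{\alpha^2/4}.
\end{equation}
Let $|\xi|\le r$. By Lemma \ref{lattice} there is $k\in\Z^n$ with $|k-\xi|\le CQ_j$ and $|k_\nu|\le C\eta$. For $K\ge1$ let $s=CKr$, with $C$ so large that $s\ge8K(1+|k|)$. We first show that
\begin{equation}\label{double}
2V(k')\le V(2k')+CK^{-\alpha}\omega(r)+CLKr\eta .
\end{equation}
If $|k_\nu|>\delta_0$, this follows from $V(k')\le CLr$. If $2s\ge R$, it follows from \eqref{shift1}. Otherwise let $w=u(\cdot+k)-u$, and let $x$ have depth $s$. By Step 1, $|w|\le C\omega(r)$. Then (R1) in $B_{s/2}(x)$, and \eqref{gradient}, give
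$$
|w(x)-w(x+k)|\le CK^{-\alpha}\omega(r),\qquad|w(x)+w(x+k)|\le V(2k')+CL|k_\nu| .
$$
Adding these and using \eqref{shift2} proves \eqref{double}.

Replacing $k'$ by $\xi$ in \eqref{double} costs at most $4\omega(CQ_j)$. This is at most $C(Q_j/r)^\alpha\omega(r)$, by Lemma \ref{holder} and Step 1. Take the supremum over $\xi$, add $2r$ and divide by $2r$:
$$
a(r)\le a(2r)+C\big((Q_j/r)^\alpha+K^{-\alpha}\big)a(r)+CLK\eta .
$$
Choose $K=\eta^{-\alpha/4}$, or let $K\to\infty$ if $\eta=0$. Since $a(r)\le2a(2r)$, we get \eqref{step}.

\medskip\noindent{\bf Step 3. Iteration.}
Fix $j$ and iterate \eqref{step} over $r=2^lQ_j$, $l\ge0$. Use the index $j$ for $r<Q_jQ_{j+1}$, and the index $i>j$ for $Q_{i-1}Q_i\le r<Q_iQ_{i+1}$. On the range of the index $i$, and for $p>0$,
$$
\sum\eta_i(r)^p\le C_pQ_i^{-p}\log(2Q_i).
$$
Indeed, the terms with $r\le Q_{i+1}/Q_i$ form a geometric series, and there are at most $1+2\log_2Q_i$ others. On the same range, $\sum(Q_i/r)^\alpha$ is at most $CQ_{i-1}^{-\alpha}$ if $i>j$, and at most $C$ if $i=j$. By Lemma \ref{lattice}(a), summing over $i$ gives $\sum\kappa\le C$ and $\sum\eta^{1-\alpha/4}\le CQ_j^{-1+\alpha/2}$. Hence
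\begin{equation}\label{tail}
a(Q_j)\le C+CLQ_j^{-1+\alpha/2}.
\end{equation}
Lemma \ref{holder} and Step 1 now give
$$
L\le CQ_j^{1-\alpha}a(Q_j)\le CQ_j+CLQ_j^{-\alpha/2}.
$$
So there is a universal $Q_*>1$ such that
\begin{equation}\label{absorb}
L\le CQ_j\qquad\hbox{whenever }Q_j\ge Q_* .
\end{equation}

\noindent{\bf Step 4. Conclusion.}
Let $j$ be the last index with $Q_j<Q_*$, so that $L\le Ca(Q_j)$. If $Q_{j+1}=\infty$, then $\eta_j=0$ and the iteration gives $a(Q_j)\le C$.

Otherwise let $M\ge2$, and iterate \eqref{step} with the index $j$ only while $r\le Q_{j+1}/M$. On this range $\sum\kappa\le C$ and $\sum\eta^{1-\alpha/4}\le CM^{-1/2}$. We stop at some $r\in(Q_{j+1}/M,Q_{j+1}]$, where $a(r)\le Ma(Q_{j+1})$. By \eqref{tail},
$$
L\le CM\big(1+LQ_{j+1}^{-1/2}\big)+CLM^{-1/2}.
$$
Fix a universal $M$ for which the last term is at most $L/2$. Then $L\le C+CLQ_{j+1}^{-1/2}$. If $Q_{j+1}$ exceeds a universal constant, this gives $L\le C$. If it does not, \eqref{absorb} gives $L\le CQ_{j+1}\le C$.
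\end{proof}

\noindent{\bf Proof of Theorem \ref{cell}(b).}
By Proposition \ref{lipschitz}, $\Omega(\rho)\le C\rho$ for $\rho\ge1$. For $\e\le1/n$ the estimate follows from \eqref{width} and \eqref{error}. For $\e>1/n$ it follows from $|w_\e-\ell|\le2m$. \qed

\section{Continuity and discontinuity over normal directions}

\noindent{\bf Proof of Theorem \ref{cell}(c).}
Let $(\nu_j,q_j)\to(\nu,q)$, with $q_j\in\nu_j^\perp$ and $\nu$ irrational. By (G2), condition (G3) holds uniformly for large $j$, with a slightly larger $c<1$.

Fix $R$. The value $u_R^z(0)$ is jointly continuous in $(z,\nu,q)$: rotate the strips onto a fixed one, and use \eqref{linear}, half-relaxed limits and comparison. Since $\mu(\nu_j,q_j)\in I_R(\nu_j,q_j)$,
$$
\limsup_{j}\mu(\nu_j,q_j)\le\lim_j\max_zR^{-1}u_R^z(0;\nu_j,q_j)=\max_zR^{-1}u_R^z(0;\nu,q)=\mu_R^+(\nu,q).
$$
The last equality was shown in the proof of Lemma \ref{nested}. Now let $R\to\infty$. The lower bound is proved in the same way. \qed

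\medskip\noindent{\bf Proof of Theorem \ref{counter}.}
Here $G$ is the original function of the full gradient. It is smooth and $|G_p|=1/2$, so the hypotheses hold for every $\nu$. We use the classical reduction of a planar oblique problem to a Riemann--Hilbert problem.

Write $\nu=(\sin\phi,\cos\phi)$ with $\sin\phi\ne0$, and $y=s(\cos\phi,-\sin\phi)+t\nu$. On $\{t=0\}$ put $\vartheta=2\pi y_2=-2\pi s\sin\phi$. There
$$
U_{y_1}\sin\vartheta+U_{y_2}\cos\vartheta=U_t\cos(\vartheta-\phi)+U_s\sin(\vartheta-\phi).
$$
So the condition $\partial_\nu U=G(DU,y)$ reads
\begin{equation}\label{RH}
{\rm Re}\Big[\big(1+\tfrac12e^{i(\vartheta-\phi)}\big)(U_t-iU_s)\Big]=\cos\vartheta .
\end{equation}
Let $\kappa=2\pi|\sin\phi|$ and $\zeta=e^{\kappa(t+is)}$. Let $f$ be holomorphic near the closed unit disc, with $f(0)$ real. Then
$$
U=f(0)\,t+\frac1\kappa\,{\rm Re}\int_0^\zeta\frac{f(w)-f(0)}{w}\,dw
$$
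is harmonic in $\{t\le0\}$, with $U_t-iU_s=f(\zeta)$, and $U-f(0)t$ is bounded. If \eqref{RH} holds, comparison shows that $u_R^0-f(0)(t+R)$ is bounded uniformly in $R$. Hence $\mu(\nu,0)=f(0)$.

If $\nu_1<0$, then $e^{i\vartheta}=\zeta$ on the boundary. So \eqref{RH} holds for
$$
f(\zeta)=\frac{\zeta}{1+\frac12e^{-i\phi}\zeta},
$$
and $\mu(\nu,0)=0$.

If $\nu_1>0$, then $e^{i\vartheta}=\bar\zeta$ on the boundary. For real $b$, take
$$
f(\zeta)=b+\big(1-\tfrac12be^{i\phi}\big)\zeta .
$$
The left side of \eqref{RH} equals $\frac34b+\frac12\cos\phi+\cos\vartheta$. So \eqref{RH} holds for $b=-\frac23\cos\phi$, and $\mu(\nu,0)=-\frac23\nu_2$. \qed

\medskip
Adding dummy variables gives a counterexample in every dimension $n\ge2$. The example also shows what \cite[Section 5]{CK} misses. That argument prescribes Neumann data in an intermediate layer near a rational direction. When $G$ depends on the gradient, the condition in that layer is oblique, and it detects the side from which $\nu$ approaches.

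\appendix
\section{Appendix}

Relabel the coordinates so that $|\nu_n|=\max_i|\nu_i|$, and put $\beta_i=\nu_i/\nu_n$ for $i<n$. We use the following facts about continued fractions \cite{Kh}. If $P/Q$ is a convergent of $\beta$, then $P$ and $Q$ are coprime and $|Q\beta-P|\le1/Q'$. Here $Q'\ge Q$ is the next denominator, and $Q'=\infty$ if the expansion ends at $P/Q$. Denominators at least double every two steps.

Let $1=Q_0<Q_1<\cdots$ list the denominators of all convergents of $\beta_1,\dots,\beta_{n-1}$. The list is finite exactly when $\nu$ is rational. In that case its entries are at most $T_\nu$, and we put $Q_{j+1}=\infty$ after the last entry $Q_j$.

As in \cite{CK}, let $D_\nu(N)$ be the discrepancy modulo $1$ of $(l\beta)_{1\le l\le N}$, where $\beta=-\sum_{i<n}\beta_i$. That is, $D_\nu(N)$ is the supremum, over intervals $J\subset[0,1)$, of the absolute difference between $|J|$ and the proportion of these points in $J$.

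\begin{lemma}\label{lattice}
\begin{itemize}
\item[(a)] Each interval $[A,2A)$ contains at most $2n$ of the $Q_j$.
\item[(b)] For every finite $Q_j$ and every $\xi\in\nu^\perp$, there is $k\in\Z^n$ with
$$
|k-\xi|\le CQ_j,\qquad|k\cdot\nu|\le C\min\{1/Q_j,\ |\xi|/Q_{j+1}\}.
$$
In particular $\delta_\nu(CQ_j)\le C/Q_j$, and $\delta_\nu(CT_\nu)=0$ for rational $\nu$.
\item[(c)] $\delta_\nu(CN)\le D_\nu(N)$ for all $N\ge1$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from the growth of denominators. For (b) we construct one vector for each of the two bounds, and use the better one. Fix $k^0\in\Z^n$ with $|k^0-\xi|\le\sqrt n$.

Some $\beta_i$ has a convergent $P/Q_j$. For $0\le l<Q_j$, the numbers $lP/Q_j$ run through all multiples of $1/Q_j$ modulo $1$, and $|l\beta_i-lP/Q_j|\le1/Q_j$. So some $k=k^0+le_i+pe_n$, with $p\in\Z$ and $|p|\le CQ_j$, satisfies $|k\cdot\nu|\le2/Q_j$.

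For the other bound, write $\xi=\sum_{i<n}\xi_i(e_i-\beta_ie_n)$. Let $P^i/Q^i$ be the last convergent of $\beta_i$ with $Q^i\le Q_j$, so that $|Q^i\beta_i-P^i|\le1/Q_{j+1}$. Round $\xi_i/Q^i$ toward zero to an integer $l_i$, and put $k=\sum l_i(Q^ie_i-P^ie_n)$. Then
$$
|k\cdot\nu|\le C|\xi|/Q_{j+1},\qquad|k-\xi|\le CQ_j+C|k\cdot\nu| .
$$
This suffices, since we use this vector only when $|\xi|/Q_{j+1}\le1/Q_j$.

For (c), every real number is within $D_\nu(N)$ of $l\beta+\Z$ for some $1\le l\le N$. So some $k=k^0+l(e_1+\dots+e_{n-1})+pe_n$, with $|p|\le CN$, satisfies $|k\cdot\nu|\le D_\nu(N)$.
\end{proof}

\end{document}
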